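# Non-classical critical behavior of a spin glass in a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the critical behavior of the hierarchical Edwards–Anderson model with Gaussian couplings in a magnetic field, for decay exponents $1/2<\sigma<1$. At every temperature and field, one of two cases occurs. Either the disorder-averaged overlap distribution has Gaussian tails and the spin-glass susceptibility is finite, or the large-deviation cost per spin of an overlap deviation $u$ is at most $Cu^{1/(1-\sigma)}$ along a sequence $u\to0$. The first case holds on an open set, so the second holds at the transition. The critical-isotherm exponent of the overlap distribution therefore satisfies $\delta\ge\sigma/(1-\sigma)$, and its classical value $\delta=2$ is impossible in the whole non-mean-field region $\sigma>2/3$. For Gaussian fields we also prove $\nu\ge2$, for a correlation length defined through exponential moments of the overlap.

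---

Below the upper critical dimension, critical exponents are expected to differ from the classical values of mean-field (MF) theory. For homogeneous systems the differences can be computed with the renormalization group (RG). Sometimes they can also be established without any expansion. For percolation on a hierarchical lattice, Hutchcroft proved a lower bound on the exponent $\delta$ that exceeds the classical value precisely below the upper critical dimension [1].

For the de Almeida–Thouless transition of a spin glass in a field [2], perturbation theory finds no stable fixed point below the upper critical dimension [3]. The same happens in the non-mean-field (NMF) region $\sigma>2/3$ of the hierarchical Edwards–Anderson model (HEA) [4,5]. Castellana and Parisi [6] simulated a diluted HEA at $\sigma=0.68$ and drew two conclusions: a transition in a field exists, and its critical behavior is not classical. The first has recently been proved for Gaussian couplings and fields. Franz [7] treated $\sigma$ up to slightly above $2/3$, and Franz, Parisi and Ricci-Tersenghi [8] proved replica symmetry breaking (RSB) at low temperature for all $\sigma<1$. These works do not address the second conclusion, and Ref. [8] lists the phase boundary and the critical exponents as open.

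In this paper we prove that the overlap distribution at the transition is non-classical for every $2/3<\sigma<1$. The main tool is a two-sided inequality for the RG flow of the overlap's Laplace transform, valid at any coupling strength. It combines Latała's high-temperature argument [9], the quadratic replica coupling of Guerra and Toninelli [10], and an adaptive interpolation path in the spirit of Barbier and Macris [11]. The new step is to apply these to the difference of the overlaps of two independent samples. For this variable the estimates can be iterated both up and down the hierarchy. The resulting bound on $\delta$ is the spin-glass counterpart of that in Ref. [1].

Section I defines the model. Section I A derives the flow inequality and constructs the correlation length. Section I B bounds the tails of the overlap distribution, and Section I C deduces the exponent inequalities. Section II discusses the scope of the results.

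## I. Results

The HEA has $N=2^k$ spins $S_i=\pm1$ and Hamiltonian

$$
\mathcal H=-\sum_{i<j}J_{ij}S_iS_j-\sum_i h_iS_i,\qquad \mathbb E J_{ij}^2=2^{-2\sigma(d_{ij}-1)}. \tag{1}
$$

Here $2^{d_{ij}}$ is the size of the smallest dyadic block containing $i$ and $j$. The $J_{ij}$ are independent centered Gaussians, with the same variances as in Ref. [6]. The fields $h_i$ are independent of the couplings and i.i.d., with an arbitrary law unless stated otherwise. This includes a uniform field, a Gaussian field, and the dilute binary field of Ref. [6].

We fix $1/2<\sigma<1$ and set $\alpha=2\sigma-1$ and $\beta=1/T$. We write $\langle\cdot\rangle$ for the Gibbs average and $\mathbb E$ for the disorder average. The symbols $\mathbf E$ and $\mathbf P$ refer to the joint law of disorder and replicas, including any independent copies of the system. Put

$$
Y_{ac}=\sum_iS_i^aS_i^c,\qquad Y=Y_{12},\qquad q=Y/N,\qquad \bar q=\mathbf Eq=\frac1N\sum_i\mathbb E\langle S_i\rangle^2\in[0,1].
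$$

The overlap distribution is $p_k(x)=\mathbf P(q=x)$. No numerical constant below is optimized.

### A. Susceptibility and correlation length

Let $Y'$ be the value of $Y$ in a second sample with independent disorder, and set $D=Y-Y'$. This variable is symmetric, even in a field. Define

$$
L(\theta)=\mathbf Ee^{\theta D}=\mathbf E\cosh\theta D,\qquad \chi=\sup_{\theta>0}\frac{\log L(\theta)}{N\theta^2}. \tag{2}
$$

We write $\chi_k$ for the value of $\chi$ in the model (1).

For a Gaussian overlap, $\chi$ would equal $N\operatorname{Var}q$. In general, with $C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$,

$$
\chi_{\rm SG}\equiv\frac1N\sum_{i,j}\mathbb EC_{ij}^2\le N\operatorname{Var}q\le\chi\le N. \tag{3}
$$

The first inequality holds because the thermal variance of $Y$ is $\sum_{ij}C_{ij}^2+2\sum_{ij}\langle S_i\rangle C_{ij}\langle S_j\rangle$ and $C$ is positive semidefinite. The second follows from $\theta\to0$, and the third is Hoeffding's lemma. Jensen's inequality gives $\mathbf Ee^{\theta(Y-N\bar q)}\le L(\theta)$, so

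$$
\mathbf P(|q-\bar q|\ge u)\le2e^{-Nu^2/(4\chi)}. \tag{4}
$$

The law of $D$ is nondegenerate and has finite support, so $\chi>0$. Moreover $\chi$ is a continuous function of this law, because the ratio in (2) extends continuously to $\theta=0$ and is at most $2/\theta$.

To follow $\chi$ across scales, introduce

$$
w_l=\beta^2(4^\sigma-1)2^{-\alpha l},\qquad W_l=\sum_{j>l}w_j=W2^{-\alpha l},\qquad W=\beta^2\,\frac{4^\sigma-1}{2^\alpha-1}.
$$

For $s,b\ge0$, let $(l,s,b)$ denote the system of $2^l$ spins whose Boltzmann exponent is the sum of the following independent terms:

- for each $1\le j<l$, centered Gaussian couplings of variance $w_j/2^j$ between all pairs in each block of size $2^j$;
- centered Gaussian couplings of variance $s/2^l$ between all pairs;
- the fields $\beta h_i$, and additional centered Gaussian fields of variance $b$.

Summing a geometric series shows that the model (1) is $(k,w_k+w_k',0)$, where $w'_k=\beta^22^{-\alpha k}\le W_k$. The system $(l,0,b)$ consists of two independent copies of $(l-1,w_{l-1},b)$. Passing from one copy to two squares $L$, and leaves $\chi$ and $\bar q$ unchanged.

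We remove couplings by decreasing $s$ along the solution of

$$
\frac{db}{ds}=-\bar q(l,s,b). \tag{5}
$$

At $s=0$ we pass to one of the two halves and continue. We call the resulting path a *characteristic*. At fixed $l$, all averages of functions of the replicas are smooth in $s,b\ge0$, with bounded derivatives, by Gaussian integration by parts. Thus a unique characteristic starts from each system. Along it, $b$ increases by at most the total amount of $s$ removed. In the next two lemmas, $N$ is the size of the current system.

**Lemma 1.** *Let $f\ge0$ be a nondecreasing function of $|D|$. Along a characteristic,*

$$
\Big|\frac{d}{ds}\mathbf Ef(D)\Big|\le\frac4N\,\mathbf E\big[f(D)D^2\big]. \tag{6}
$$

*Also, $|\partial_b\bar q|\le8\chi$ for every system $(l,s,b)$.*

*Proof.* Suppose that the covariance of the Gaussian exponent between replicas $a$ and $c$ changes at rate $K_{ac}$, with $K_{aa}$ constant. Gaussian integration by parts [9] shows that the average of any function $F$ of $Y_{12}$ changes at rate

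$$
\mathbf E\big[F\,(K_{12}-4K_{13}+3K_{34})\big]. \tag{7}
$$

The coefficients sum to zero, so additive constants in $K$ drop out.

Put $X_{ac}=Y_{ac}-N\bar q$. Along (5), we have $K=(Y^2-N)/(2N)-\bar qY$, which equals $X^2/(2N)$ up to a constant. We apply (7) to each of the two samples in $D$.

Consider any $X_{ac}$ with $a\ne c$, in either sample. Let $Y''$ come from a third independent sample and put $\widetilde D=Y_{ac}-Y''$. Then

$$
0\le\mathbf E[f(D)X_{ac}^2]\le\mathbf E[f(D)\widetilde D^2]\le\mathbf E[f(D)D^2].
$$

The middle inequality is Jensen's inequality in $Y''$. For the last one, note that $\widetilde D$ has the law of $D$, and that the events $\{f(D)>x\}$ and $\{D^2>y\}$ are nested. Hence

$$
\mathbf P(f(D)>x,\ \widetilde D^2>y)\le\mathbf P(f(D)>x,\ D^2>y),
$$

and we integrate over $x,y>0$.

The positive coefficients in (7) sum to $4$, and the negative one is $-4$. Each sample therefore contributes at most $(2/N)\mathbf E[f(D)D^2]$ in absolute value. This proves (6).

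For the derivative in $b$ we have $K=Y$, so

$$
N\partial_b\bar q=\mathbf E[X_{12}(X_{12}-4X_{13}+3X_{34})].
$$

By Cauchy–Schwarz and (3), its absolute value is at most $8\operatorname{Var}Y\le8N\chi$. ∎

**Lemma 2.** *Along a characteristic, $1/\chi$ changes by at most $240$ times the total amount of $s$ removed.*

*Proof.* Put $v=N\chi$, so that $L(\theta)\le e^{v\theta^2}$. Under the measure tilted by $e^{\theta D}$, the mean of $D^2$ is $L''(\theta)/L(\theta)$. Since $x\mapsto\cosh\sqrt x$ is convex and $L\ge1$,

$$
\cosh\Big(\theta\sqrt{L''(\theta)/L(\theta)}\Big)\le\frac{L(2\theta)+1}{2L(\theta)}\le e^{4v\theta^2}.
$$

Using $\cosh y\ge e^y/2$, we obtain

$$
L''(\theta)/L(\theta)\le(4+\log2)^2v^2\theta^2\qquad\text{if } v\theta^2\ge1.
$$

The function $(L''(\theta)-L''(0))/\theta^2$ is nondecreasing for $\theta>0$. For $v\theta^2\le1$ it is thus at most $vL''(v^{-1/2})\le e(4+\log2)^2v^2$. Because $e(4+\log 2)^2<60$, in both cases

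$$
L''(\theta)-L''(0)\le60\,v^2\theta^2L(\theta).
$$

Now take $f=\cosh\theta D-1$ in (6). This gives

$$
\Big|\frac{d}{ds}\,\frac{\log L(\theta)}{N\theta^2}\Big|\le240\chi^2 .
$$

Integrating and taking the supremum over $\theta$ yields $|\chi(s)-\chi(s')|\le240\,|\int_s^{s'}\chi^2|$. So $\chi$ is Lipschitz, and $|d(1/\chi)/ds|\le240$ almost everywhere. Halving the system does not change $\chi$. ∎

Let $\mu_l(b)$ be the value of $1/\chi$ for $(l,w_l,b)$. Let $m_l^-$ and $m_l^+$ be its minimum and maximum over $0\le b\le W_l$.

**Theorem 1.** *The limit $m=\lim_k1/\chi_k$ exists and equals $\lim_lm_l^\pm$. For every $l\ge0$,*

$$
m_l^--240W_l\le m\le m_l^++240W_l. \tag{8}
$$

*The limit $m$ is a continuous function of $\beta$ and of the law of the field, in the weak topology.*

*Proof.* For $k>l$, let $\Phi(b)$ be the field variance with which the characteristic from $(k,w_k,b)$ reaches size $2^l$ and $s=w_l$. The amount of $s$ removed is $W_l-W_k$, so $\Phi$ maps $[0,W_k]$ into $[0,W_l]$.

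By Lemma 2, the left side of (8) is nondecreasing in $l$ and the right side is nonincreasing. Hence $m_l^\pm$ have finite limits $0\le m^-\le m^+$. The characteristic from the model (1) passes through $(k,w_k,b)$ with $b\le W_k$, so

$$
m_k^--240W_k\le1/\chi_k\le m_k^++240W_k.
$$

We next show that $m^-=m^+$. We may assume $m^+>0$. Fix $0<\varepsilon<m^+/10$ and choose $l$ with $240W_l\le\varepsilon$. Choose $\eta>0$ such that $\mu_l$ varies by at most $\varepsilon$ on every subinterval of $[0,W_l]$ of length at most $\eta$.

Take any $k>l$ large enough that $2W_k<\eta$ and $m_k^+\ge m^+-\varepsilon$. Let $b_*$ maximize $\mu_k$ on $[0,W_k]$. Lemma 2 gives $\mu_l(\Phi(b_*))\ge m^+-2\varepsilon$.

Suppose that $b\in[0,W_k]$ satisfies $|\Phi(b)-\Phi(b_*)|\le\eta$. Then $\mu_l(\Phi(b))\ge m^+-3\varepsilon$. By Lemma 2, $1/\chi\ge m^+-4\varepsilon\ge\varepsilon$ along the entire characteristic from $(k,w_k,b)$ down to size $2^l$. Linearizing (5) and using Lemma 1,

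$$
0<\Phi'(b)=\exp\Big(\int\partial_b\bar q\,ds\Big)\le e^{8W_l/\varepsilon}<2.
$$

As $b$ moves away from $b_*$ within $[0,W_k]$, the difference $|\Phi(b)-\Phi(b_*)|$ therefore stays at most $2W_k<\eta$. So the supposition holds on the whole interval, and $m_k^-\ge m^+-4\varepsilon$. Letting $k\to\infty$ and then $\varepsilon\to0$ gives $m^-=m^+$.

Both sides of (8) are continuous in $\beta$ and in the law of the field. Thus $m$ is both an increasing and a decreasing limit of continuous functions, and is continuous. ∎

We call the open set $\{m>0\}$ the *paramagnetic phase*. There $\chi_{\rm SG}$ is bounded and the overlap has Gaussian tails, by (3) and (4). This phase contains all sufficiently high temperatures, since (8) with $l=0$ gives $m\ge1-240W$.

We define the correlation length by

$$
\xi=m^{-1/\alpha}.
$$

By Lemma 2, along the characteristic from a very large system, the inverse susceptibility at size $N$ is $\xi^{-\alpha}+O(N^{-\alpha})$. This is the counterpart of the Ornstein–Zernike form used in Ref. [6].

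If $m=0$, then (8) shows that at every size $N=2^l$ some $b\le W_l$ gives $\chi\ge N^{2\sigma-1}/(240W)$. This is the power of $N$ observed for $\chi_{\rm SG}$ at the transition in Ref. [6].

To see that critical points exist in a field, take $h_i$ centered Gaussian with standard deviation $H$. Theorem 1 of Ref. [8] implies that, for each $1/2<\sigma<1$ and $H\ge0$, one has $\liminf_k\operatorname{Var}q>0$ at all sufficiently low positive temperatures. Up to a rescaling of $T$ and $H$, the model there is our $(k,w_k,0)$. By (3) and Theorem 1, $m=0$ at those temperatures. Consequently

$$
T_c(H)=\sup\{T:\ m=0\}
$$

is positive and finite, $m$ vanishes at $T_c(H)$, and $\xi\to\infty$ as $T\downarrow T_c(H)$.

By continuity, $m$ also vanishes on the boundary of the RSB region. For $H>0$ the overlap still concentrates on that boundary, because $\lim_k\operatorname{Var}q$ exists and is continuous [7, Theorem 2]. We use Refs. [7,8] only to locate such points. The proofs below do not depend on their theorems.

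### B. Bounds on the overlap probability distribution

The tails of $p_k$ are measured by

$$
\Psi_k(\kappa)=\frac1N\log\mathbf Ee^{\kappa D^2/N},\qquad\kappa>0.
$$

The next theorem shows that $\Psi_k(\kappa)$ cannot be small unless it vanishes in the limit for all sufficiently small $\kappa$.

**Theorem 2.** *If $\kappa<m/4$, then $\Psi_k(\kappa)\to0$. If $5m<\kappa\le1200W$, then for all large $k$,*

$$
\Psi_k(\kappa)\ge\frac14\Big(\frac{\kappa}{1200W}\Big)^{1/(2\sigma-1)}. \tag{9}
$$

*Proof.* Let $z$ be a standard Gaussian variable. If $4\kappa\chi_k<1$, then

$$
\mathbf Ee^{\kappa D^2/N}=\mathbb E_zL\big(z\sqrt{2\kappa/N}\big)\le(1-4\kappa\chi_k)^{-1/2}.
$$

This proves the first assertion.

For the second, we establish a finite-volume implication. For $k>l$ and $\kappa\ge1200W_l$,

$$
\Psi_k(\kappa)\le2^{-l-1}\quad\Longrightarrow\quad1/\chi_k\ge\kappa/5. \tag{10}
$$

We first carry the hypothesis down to size $2^l$, then improve it there, and finally carry the improvement back up.

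Follow the characteristic from the model (1). At size $2^j$ it starts from $s=s_j$, where $s_k=w_k+w_k'$ and $s_j=w_j$ for $j<k$. Thus $\sum_{l<j\le k}s_j\le W_l$. Let $L_j$ be the Laplace transform (2) at this starting point.

By (6), the quantity $\mathbf E[\cosh(\theta D)\,e^{4sD^2/2^j}]$ is nondecreasing in $s$ along the part of the characteristic at size $2^j$. Comparing $s=0$ with $s=s_j$ gives

$$
L_{j-1}(\theta)^2\le\mathbb E_zL_j\Big(\theta+z\sqrt{8s_j/2^j}\Big). \tag{11}
$$

We claim that for $l\le j\le k$ and all real $\theta$,

$$
L_j(\theta)\le\exp\Big(x_j+\frac{2^j\theta^2}{4\kappa_j}\Big), \tag{12}
$$

where $\kappa_k=\kappa$, $x_k=2^k\Psi_k(\kappa)$, and

$$
\kappa_{j-1}=\kappa_j-4s_j,\qquad x_{j-1}=\frac{x_j}2+\frac14\log\frac{\kappa_j}{\kappa_{j-1}}.
$$

All $\kappa_j$ are at least $\kappa-4W_l\ge\kappa/2$. For $j=k$, (12) follows from $\theta D\le\kappa D^2/N+N\theta^2/(4\kappa)$. The induction step follows by inserting (12) into (11) and using

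$$
\mathbb E_ze^{a(\theta+cz)^2}=(1-2ac^2)^{-1/2}\,e^{a\theta^2/(1-2ac^2)},
$$

with $2ac^2=4s_j/\kappa_j<1$.

Under the hypothesis of (10),

$$
x_l\le2^l\Psi_k(\kappa)+\tfrac14\log(\kappa/\kappa_l)\le\tfrac12+\tfrac14\log2<\log2 .
$$

Hence $L_l(\theta)\le2e^{v\theta^2}$, with $v=2^l/(2\kappa)$.

We now remove the prefactor $2$. If $v\theta^2\ge1$, then $\log L_l(\theta)\le(1+\log2)v\theta^2$. If $v\theta^2\le1$, the monotonicity of $(L_l(\theta)-1)/\theta^2$ for $\theta>0$ gives

$$
\log L_l(\theta)\le L_l(\theta)-1\le v\theta^2\big(L_l(v^{-1/2})-1\big)\le(2e-1)v\theta^2 .
$$

In both cases $\log L_l(\theta)\le5v\theta^2$. Thus $1/\chi\ge2\kappa/5$ at size $2^l$. Returning along the same characteristic, Lemma 2 gives

$$
1/\chi_k\ge2\kappa/5-240W_l\ge\kappa/5,
$$

which proves (10).

Finally, let $5m<\kappa\le1200W$, and take the smallest $l\ge0$ with $1200W_l\le\kappa$. Then $2^l\le2(1200W/\kappa)^{1/\alpha}$. The conclusion of (10) is false for all large $k$. Hence $\Psi_k(\kappa)>2^{-l-1}$, which implies (9). ∎

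### C. Signatures of non-classical critical behavior

Define the large-deviation cost of the overlap by

$$
I(u)=\liminf_{k\to\infty}\Big[-\frac1N\log\mathbf P(|q-\bar q|\ge u)\Big].
$$

If $I(u)=u^{1+\delta+o(1)}$ as $u\downarrow0$ at a critical point, then $\delta$ is the exponent of the critical isotherm for the field conjugate to $q$.

The cubic Landau theory of the transition [3] predicts $I(u)\asymp u^3$, that is, $\delta=2$. This is the law behind the MF finite-size scaling in $N^{1/3}$; see also Ref. [12] for cubic tails in the Sherrington–Kirkpatrick model. We use this prediction only as the benchmark for classical behavior.

**Theorem 3.** *At every temperature and for every law of the field, exactly one of the following holds.*

1. *$m>0$, and $I(u)\ge mu^2/4$ for all $u>0$.*
2. *$m=0$, and*

$$
\liminf_{u\downarrow0}\frac{I(u)}{u^{1/(1-\sigma)}}\le C, \tag{13}
$$

*where $C<\infty$ depends only on $\sigma$ and $\beta$.*

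*The same is true if $I$ is defined along any subsequence of sizes. In particular, at every critical point where $\delta$ exists,*

$$
\delta\ge\frac{\sigma}{1-\sigma}. \tag{14}
$$

*For $\sigma>2/3$, there is no point of the phase diagram at which $I(u)\asymp u^3$.*

*Proof.* The first case follows from (4). Suppose that $m=0$. Fix $0<\kappa\le1200W$, and let $F$ be the right side of (9). Since $D^2\le2(Y-N\bar q)^2+2(Y'-N\bar q)^2$, Theorem 2 gives, for large $k$,

$$
\sum_xp_k(x)\,e^{2\kappa N(x-\bar q)^2}\ge e^{NF/2}.
$$

The sum has $N+1$ terms, so for large $k$ one of them is at least $e^{NF/4}$. Call the corresponding overlap $q_k$, and put $u_k=|q_k-\bar q|\le2$. Using $p_k(q_k)\le1$ and $F>0$, respectively, we get

$$
u_k^2\ge\frac F{8\kappa},\qquad p_k(q_k)\ge e^{-2\kappa Nu_k^2}.
$$

Let $u(\kappa)$ be a subsequential limit of $u_k$. The first inequality gives $u(\kappa)\ge c\,\kappa^{(1-\sigma)/\alpha}$, with $c=c(\sigma,\beta)>0$. The second gives

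$$
I\big(u(\kappa)/2\big)\le2\kappa\,u(\kappa)^2\le C'u(\kappa)^{2+\alpha/(1-\sigma)}=C'u(\kappa)^{1/(1-\sigma)}.
$$

If $u(\kappa)\to0$ along some sequence $\kappa\to0$, this proves (13). Otherwise, $u(\kappa)\ge u_1>0$ for all small $\kappa$. Since $I$ is nondecreasing, $I(u_1/2)\le8\kappa$ for all such $\kappa$. Then $I$ vanishes near zero, and (13) again holds.

The argument applies along any subsequence of sizes. The last assertion follows because $1/(1-\sigma)>3$ when $\sigma>2/3$. ∎

At the value $\sigma=0.68$ simulated in Ref. [6], (14) reads $\delta\ge2.125$. Heuristically, the bound should be an equality in the NMF region. Indeed, the scaling $\chi_{\rm SG}\propto N^{2\sigma-1}$ reported there corresponds to fluctuations $u\sim N^{\sigma-1}$, and hyperscaling requires $NI(u)\sim1$ at that scale.

We turn to the exponent $\nu$, defined by $\xi\sim|T-T_c|^{-\nu}$. The usual change of disorder measure behind the bound $\nu\ge2$ [13] is too costly here, because a change of temperature affects of order $N^2$ couplings. We instead keep the disorder fixed and compare Gibbs measures. The combination of gauge symmetry and log-concavity used for this purpose is borrowed from the proof of Pei's variance-concavity theorem, as presented in Lemma 6 of Ref. [7].

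**Theorem 4.** *Let the fields be centered Gaussians of standard deviation $H\ge0$. Suppose that $m=0$ at $(\beta_c,H_c)$, and let $W_c$ be the value of $W$ there. Put*

$$
\Delta^2=\frac{(\beta-\beta_c)^2}{2(1-2^{-\alpha})}+(\beta H-\beta_cH_c)^2.
$$

*If $128\Delta^2<1$, then*

$$
m(\beta,H)\le9600\,W_c\,(128\Delta^2)^{2\sigma-1}. \tag{15}
$$

*Thus $\xi$ diverges at least as fast as $\Delta^{-2}$, and $\nu\ge2$. This excludes the classical value $\nu=1/(2\sigma-1)$ for $\sigma>3/4$.*

*Proof.* Write the Boltzmann exponent at $(\beta,H)$ as $\sum_ea_eg_eS_e$. Here $e$ runs over pairs and sites, $S_e$ is the product of the spins in $e$, and the $g_e$ are independent standard Gaussians. At the critical point the amplitudes are $a_e+c_e$. Summing the variances in (1) gives $|c|^2\le N\Delta^2$.

Set $A(S)=\sum_ec_eg_eS_e$. We first show that, at $(\beta,H)$,

$$
\mathbb E\big\langle e^{\lambda(A(S^1)-A(S^2))}\big\rangle\le e^{2\lambda^2|c|^2}. \tag{16}
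$$

Let $Z(g)$ be the partition function. Since $Z^{-2}$ is log-concave, so is $\varphi(y)=\mathbb EZ(g+y)^{-2}$, by Prékopa's theorem [14]. Also

$$
\mathbb E\big[e^{y\cdot g}Z(g)^{-2}\big]=e^{|y|^2/2}\varphi(y).
$$

Fix $S^1,S^2$, and define $y_e=a_e(S^1_e+S^2_e)$ and $y'_e=\lambda c_e(S^1_e-S^2_e)$. These vectors have disjoint supports. The gauge transformation $g_e\mapsto S^1_eS^2_eg_e$ preserves $Z$ and the law of $g$. It fixes $y$ and reverses $y'$. Hence $\varphi(y+y')=\varphi(y-y')$, and log-concavity gives $\varphi(y+y')\le\varphi(y)$. Therefore

$$
\mathbb E\big[e^{(y+y')\cdot g}Z^{-2}\big]\le e^{|y'|^2/2}\,\mathbb E\big[e^{y\cdot g}Z^{-2}\big].
$$

Since $|y'|^2\le4\lambda^2|c|^2$, summing over $S^1,S^2$ proves (16).

At fixed $g$, the density of the critical Gibbs measure relative to that at $(\beta,H)$ is

$$
R=e^A/\langle e^A\rangle\le e^{A-\langle A\rangle}.
$$

Jensen's inequality and (16) with $\lambda=4$ give

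$$
\mathbb E\big[\langle R^2\rangle^2\big]\le\mathbb E\langle R^4\rangle\le e^{32N\Delta^2}.
$$

The variable $D$ involves two replicas in each of two independent samples. Cauchy–Schwarz therefore yields

$$
\Psi_k^{\,c}(\kappa)\le\tfrac12\Psi_k(2\kappa)+32\Delta^2,
$$

where the superscript denotes the critical point.

Take $\kappa<m(\beta,H)/8$ with $\kappa\le1200W_c$, and let $k\to\infty$. Both parts of Theorem 2 apply, and give

$$
\tfrac14\big(\kappa/1200W_c\big)^{1/\alpha}\le32\Delta^2.
$$

Thus every such $\kappa$ is at most $1200W_c(128\Delta^2)^\alpha$. Since this number is less than $1200W_c$, (15) follows. ∎

Theorem 3 concerns the disorder-averaged distribution. For Gaussian fields it also has a consequence for typical samples. For $0<u<1$, put

$$
\phi=\log\big\langle\mathbf 1\{|q-\bar q|\ge u\}\big\rangle,\qquad I_{\rm typ}(u)=\liminf_k\,(-\mathbb E\phi/N).
$$

As a function of $g$, $\phi$ has Lipschitz constant at most $4|a|$, and $|a|^2\le C_1N$ with $C_1$ independent of $N$. Gaussian concentration gives

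$$
\mathbb Ee^\phi\le e^{\mathbb E\phi/2}+e^{-(\mathbb E\phi)^2/(128C_1N)}.
$$

Hence $I\ge\min\{I_{\rm typ}/2,\ I_{\rm typ}^2/(128C_1)\}$. At a critical point, (13) then implies

$$
\liminf_{u\downarrow0}\frac{I_{\rm typ}(u)}{u^{1/(2-2\sigma)}}<\infty.
$$

So for $\sigma>5/6$, the cubic law fails in typical samples as well.

## II. Conclusions

Castellana and Parisi [6] inferred from simulations at one NMF value of $\sigma$ that the HEA in a field has a non-classical transition. References [7,8] established that a transition exists. We have shown that its overlap distribution is non-classical throughout $2/3<\sigma<1$. The threshold $2/3$ comes out of the inequality $\delta\ge\sigma/(1-\sigma)$, without any perturbative input. We have also obtained convergent finite-size bounds on the inverse susceptibility, its continuity across the phase diagram, and the bound $\nu\ge2$.

The results have the following limits.

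- The couplings are Gaussian, as in Refs. [5,7,8]. The equivalence with diluted binary couplings assumed in Ref. [6] remains unproved.
- The susceptibility $\chi$ and the length $\xi$ are defined through exponential moments. We know that $\chi\ge\chi_{\rm SG}$, but not that the two diverge together.
- We have not shown that the boundary of the paramagnetic phase coincides with the onset of RSB. Theorem 3 applies to both.
- For $2/3<\sigma\le3/4$ we exclude the classical value of $\delta$, but not that of $\nu$.

Finally, the bound (14) tends to the classical value as $\sigma\downarrow2/3$. It therefore does not decide whether the critical fixed point stays a finite distance from the MF one in this limit, as Ref. [6] proposes. A natural next step is an upper bound on $\chi$ at the transition, which would also test whether (14) is an equality.
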